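\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\AW}{\mathcal{A}_W}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[The planar Bernardi action]{A short proof of the canonical description of the planar Bernardi action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an, Lee and T\'othm\'er\'esz described the Bernardi action of a plane graph, and more generally of a balanced plane digraph, without reference to a base point. It is addition on a coset of a sandpile group, whose classes are represented by hypertrees.

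We give a shorter proof of their theorem, including all the bijections that its statement presupposes. The proof rests on one identity, obtained by adding up the white triangles of a trinity along a spanning tree. For a fixed root face, the identity says that the Bernardi bijection is equivariant. When the root face varies, it puts a hypertree in every class of the coset. The matrix-tree theorem then yields all the uniqueness statements at once.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile group of a ribbon graph acts simply transitively on the spanning trees in two well-known ways, by rotor-routing \cite{Holroyd} and through Bernardi's bijection \cite{Bernardi,BW}. Each construction needs a base point. For plane graphs this choice is immaterial, the actions respect duality, and they agree with each other. These results are due to Chan, Church and Grochow \cite{CCG}, Chan et al.\ \cite{CGM}, and Baker and Wang \cite{BW}; see also Yuen \cite{Yuen}.

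K\'alm\'an, Lee and T\'othm\'er\'esz \cite{KLT} explained this by a formula for the action in which no base point occurs. Their setting is that of \emph{balanced} plane digraphs, in which arcs point alternately in and out around every node. Such a digraph $D_V$ comes with two companions $D_E$ and $D_R$, and with a plane bipartite graph $G_R$ whose vertex classes are $V$ and $E$ and whose set of faces is $R$. We reprove their main result in this generality. It consists of the following statements.

\begin{enumerate}
\item The sandpile groups of $D_V$, $D_E$ and $D_R$ are canonically isomorphic. (See Theorem \ref{thm:groups}; this is \cite[Theorems 3.1 and 3.6]{KLT}.)
\item The hypertrees of $G_R$ on $V$ represent each class in a coset of the sandpile group of $D_V$ exactly once, and likewise for $E$. Each hypertree is realized by exactly one Jaeger tree, which defines the Bernardi bijection between the two sets of hypertrees. (See Theorem \ref{thm:bijections}; this is \cite[Theorem 2.12]{KLT} together with the planar case of a theorem of \cite{KT}.)
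\item The Bernardi bijection intertwines addition on the two cosets. Therefore the Bernardi action is the natural action of the sandpile group of $D_E$. (See Theorem \ref{thm:main} and Corollary \ref{cor:canonical}; these are \cite[Theorem 4.1 and Corollary 4.2]{KLT}.)
\end{enumerate}

The proof assumes only the matrix-tree theorem and elementary facts on plane graphs. Later work has characterized the planar action \cite{GM} and constructed canonical actions on other surfaces \cite{BDK,Toth}. The paper \cite{Toth} also reproves the root independence of planar rotor-routing. To our knowledge, none of these gives another proof of (1)--(3).

\subsection{Our method}

As in \cite{KLT}, we compute in the group $\AW$ of Cavenagh and Wanless \cite{CW}, and we write $\approx$ for equality there. Let $T$ be a spanning tree of $G_R$ whose dual is an arborescence rooted at the face $r$. Then the two hypertrees of $T$ satisfy
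\[
f_V(T)+f_E(T)+r\approx\kappa ,
\]
where $\kappa$ depends on neither $T$ nor $r$. Holding $r$ fixed gives (3). Holding $f_E(T)$ fixed and moving the root from $r$ to $s$ translates $f_V(T)$ by $r-s$. These translations generate the sandpile group, so every class of the coset contains a hypertree. We thus have surjections
\[
\{\text{arborescences rooted at } r\}\longrightarrow\{\text{hypertrees}\}\longrightarrow\{\text{classes of the coset}\}.
\]
The outer sets have equal size by the matrix-tree theorem, and (2) follows.

In \cite{KLT} the injectivity of each map is established before counting. For the first map it is imported from the theory of Jaeger trees and root polytopes in \cite{KT}. For the second it is proved by a cut estimate, using the inequalities that describe hypertrees. Neither argument is needed here. In addition, the induction over alternating cycles of triangles that proves (1) in \cite{KLT} is replaced by the fact that face boundaries generate the circulations of a plane graph.

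Several ingredients are not new, although we prove them. Proposition \ref{prop:Jaeger} is from \cite{KT,KLT}. Lemma \ref{lem:exchange}, with its edge exchange, is the existence half of K\'alm\'an's theorem \cite[Theorem 10.1]{Kalman}. For fixed $r$, our identity is equivalent to the comparison of two arborescences in the proof of \cite[Theorem 4.1]{KLT}. For plane graphs it was known that a change of base point translates the Bernardi bijection \cite{BW,Yuen}, and \cite{Toth} has a change-of-root formula for Eulerian tours. Our contribution is to obtain the translation before any map is known to be bijective, and to deduce the bijections from it.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes the definitions and states (2). Sections \ref{sec:groups}, \ref{sec:main} and \ref{sec:bijections} prove (1), (3) and (2), respectively. Section \ref{sec:further}, on which the main result does not depend, recovers the theorems of \cite{KLT} on duality and rotor-routing.

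\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Graphs and digraphs are finite and connected, and may have loops and parallel edges. Directed edges are called arcs. An \emph{arborescence} rooted at $r$ is a spanning tree whose arcs all point away from $r$. In an \emph{in-arborescence} they all point toward $r$.

We write elements of $\Z^U$ as formal sums of elements of $U$, and put $\one_U=\sum_{u\in U}u$. The \emph{degree} of a vector is the sum of its coefficients, and $\Z^U_0$ is the group of vectors of degree zero.

We use two standard facts about a plane graph. First, the duals of the edges outside a spanning tree form a spanning tree of the dual graph, and this correspondence is bijective. Second, for any orientation of the edges, the integer circulations are exactly the integer combinations of the oriented face boundaries.

\subsection{Sandpile groups}

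Let $D$ be an Eulerian digraph on the node set $U$. The \emph{firing vector} of $u\in U$ is the sum of $u'-u$ over all arcs $u\to u'$. Two vectors $x,y\in\Z^U$ are \emph{linearly equivalent}, written $x\sim y$, if $x-y$ is an integer combination of firing vectors. The class of $x$ is $[x]$, and $\Pic^k(D)$ is the set of classes of degree $k$. It is a coset of the \emph{sandpile group} $\Pic^0(D)$.

\begin{fact}[Matrix-tree theorem; see \cite{Tutte,Holroyd}]\label{fact:mt}
For every node $r$ of an Eulerian digraph $D$, there are exactly $|\Pic^0(D)|$ arborescences rooted at $r$.
\end{fact}

\subsection{Trinities}

\begin{defn}
A \emph{trinity} is a triangulation of the oriented sphere, with parallel edges allowed, whose points are properly colored violet, emerald and red. The color classes are $V$, $E$ and $R$. A triangle is \emph{white} if its violet, emerald and red corners appear counterclockwise in this order, and \emph{black} otherwise.
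\end{defn}

Every edge separates a white triangle from a black one. The edges between $V$ and $E$ form a connected plane bipartite graph $G_R$. Each of its faces consists of the triangles around one red point, and we identify the face with that point. For an edge $\eps$ of $G_R$, let $\eps^*$ be the dual edge, directed from the black side of $\eps$ to the white side. In other words,
\begin{equation}\label{eq:rule}
\text{seen from the violet end of $\eps$, the arc $\eps^*$ crosses from right to left.}
\end{equation}
These arcs form a digraph $D_R$ on $R$. It is balanced, hence Eulerian, because black and white triangles alternate around each point. Permuting the colors cyclically preserves the white triangles, and defines $G_V$, $D_V$ and $G_E$, $D_E$ in the same way.

Every balanced plane digraph with at least one arc is the $D_V$ of a trinity, whose emerald and red points lie in its counterclockwise and clockwise faces, respectively. The basic example is the barycentric subdivision of a plane graph $G$ with vertices $V$, edges $E$ and faces $R$. There $D_V$ and $D_R$ are the bidirected versions of $G$ and $G^*$, and $D_E$ is the medial digraph.

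\subsection{The group $\AW$}

We regard $\Z^V$, $\Z^E$ and $\Z^R$ as subgroups of $\Z^{V\cup E\cup R}$, and identify each triangle with the sum of its three corners.

\begin{defn}[\cite{CW}]
The group $\AW$ is the quotient of $\Z^{V\cup E\cup R}$ by the subgroup generated by the white triangles. We write $x\approx y$ when $x$ and $y$ have the same image in $\AW$.
\end{defn}

The white triangles correspond bijectively to the edges of $G_R$. If $\eps$ has ends $v$ and $e$, then its white triangle is
\[
w(\eps)=v+e+\operatorname{head}(\eps^*).
\]

\subsection{Hypertrees, Jaeger trees and the Bernardi action}

\begin{defn}[\cite{Postnikov,Kalman}]
Let $U$ be a vertex class of a bipartite graph $H$. For a spanning tree $T$ of $H$ with degrees $d_T$, put $f_U(T)=\sum_{u\in U}(d_T(u)-1)u$. This vector is the \emph{hypertree} on $U$ \emph{realized} by $T$. The set of all such vectors is $B_U(H)$.
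\end{defn}

A spanning tree of $G_R$ has $|V|+|E|-1$ edges. Hence hypertrees on $V$ have degree $|E|-1$, and hypertrees on $E$ have degree $|V|-1$.

Fix a \emph{base} $(b_0,\eps_0)$, consisting of a node of $G_R$ of either color and an edge at that node. The \emph{tour} of a spanning tree $T$ of $G_R$ is a sequence of incident node-edge pairs that starts at the base. If $\eps\notin T$, then $(b,\eps)$ is followed by $b$ and the next edge counterclockwise at $b$. If $\eps\in T$ has other end $b'$, then $(b,\eps)$ is followed by $b'$ and the edge after $\eps$ counterclockwise at $b'$. This is the walk around $T$, and it meets every incident pair once before it returns to the base \cite{Bernardi}. Following \cite{KT}, we call $T$ a \emph{($V$-cut) Jaeger tree} if each edge outside $T$ is met first at its violet end.

Put $T^*=\{\eps^*:\eps\notin T\}$. For $r\in R$, let $\J_r$ be the set of spanning trees $T$ of $G_R$ for which $T^*$ is an arborescence of $D_R$ rooted at $r$.

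\begin{prop}[\cite{KT,KLT}]\label{prop:Jaeger}
Let $r$ be the face on the right of $\eps_0$ as seen from $b_0$. Then the set of Jaeger trees is $\J_r$.
\end{prop}

\begin{proof}
At each pair $(b,\eps)$ of the tour of $T$, record the face on the right of $\eps$ as seen from $b$. If $\eps\in T$, the next face recorded is the same one. If $\eps\notin T$, it is the face on the left of $\eps$. We obtain a walk that starts at $r$ and covers the tree $T^*$. By \eqref{eq:rule}, a step follows the direction of $\eps^*$ exactly when $b$ is violet. A walk in a tree first traverses each edge away from its starting point. So $T$ is a Jaeger tree exactly when all arcs of $T^*$ point away from $r$.
\end{proof}

The next theorem is what makes the Bernardi action well defined. It is proved in Section \ref{sec:bijections}.

\begin{thm}\label{thm:bijections}
For every $r\in R$, all four of the maps
\[
\J_r\xrightarrow{\ f_V\ }B_V(G_R)\xrightarrow{\ [\,\cdot\,]\ }\Pic^{|E|-1}(D_V),
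\qquad
\J_r\xrightarrow{\ f_E\ }B_E(G_R)\xrightarrow{\ [\,\cdot\,]\ }\Pic^{|V|-1}(D_E)
\]
are bijections.
\end{thm}

For $U\in\{V,E\}$, the \emph{sandpile action} of $\Pic^0(D_U)$ on $B_U(G_R)$ is defined by letting $[x]\oplus f$ be the unique hypertree linearly equivalent to $x+f$. The \emph{Bernardi bijection} $\beta\colon B_E(G_R)\to B_V(G_R)$ of the given base sends $f_E(T)$ to $f_V(T)$ for each Jaeger tree $T$. The \emph{Bernardi action} of $\Pic^0(D_V)$ on $B_E(G_R)$ is
\[
[x]\cdot g=\beta^{-1}\bigl([x]\oplus\beta(g)\bigr).
\]

These are the definitions of \cite{KLT}. For a plane graph $G$, the set $B_E(G_R)$ consists of the characteristic vectors of the spanning trees of $G$. As explained in \cite[Section 4]{KLT}, the action of $[x]$ is then what Baker and Wang \cite{BW} call the action of $[-x]$.

\section{The three sandpile groups as one subgroup of $\AW$}\label{sec:groups}

Blackburn and McCourt \cite{BM} showed that the three sandpile groups are isomorphic, and the form below is from \cite{KLT}. The proof adapts the classical duality between flows and cuts of a plane graph \cite{BHN}.

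\begin{thm}\label{thm:groups}
The following hold in every trinity.
\begin{enumerate}
\item[(a)] Let $U\in\{V,E,R\}$ and $x,y\in\Z^U$. Then $x\approx y$ if and only if $x\sim y$ in $D_U$.
\item[(b)] The groups $\Z_0^V$, $\Z_0^E$ and $\Z_0^R$ have the same image in $\AW$.
\end{enumerate}
Hence, for distinct color classes $U$ and $U'$, the rule
\[
\varphi_{U\to U'}([x])=[y]\iff x+y\approx0
\]
defines an isomorphism $\varphi_{U\to U'}\colon\Pic^0(D_U)\to\Pic^0(D_{U'})$.
\end{thm}

\begin{proof}
(a) By cyclic symmetry we may take $U=R$. A combination $\sum_\eps a_\eps w(\eps)$ lies in $\Z^R$ exactly when the $a_\eps$ sum to zero at every node of $G_R$. If we orient $G_R$ from $V$ to $E$, this says that $a$ is a circulation, that is, an integer combination of face boundaries. By \eqref{eq:rule}, the clockwise boundary of the face $r$ counts $\eps$ positively if $\eps^*$ leaves $r$, and negatively if $\eps^*$ enters $r$. (For a loop $\eps^*$ the two contributions cancel.) The corresponding combination of white triangles is
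\[
\sum_{\text{arcs } r\to s}s\;-\sum_{\text{arcs } s\to r}r .
\]
Since $D_R$ is Eulerian, this is the firing vector of $r$. Thus the firing vectors generate the group of all $z\in\Z^R$ with $z\approx0$.

(b) Suppose that $v,v'\in V$ have a common neighbor $e\in E$. There are white triangles $v+e+r$ and $v'+e+r'$, so $v-v'\approx r'-r$. As $G_R$ is connected, such differences $v-v'$ generate $\Z_0^V$. The image of $\Z_0^V$ is therefore contained in that of $\Z_0^R$, and cyclic symmetry makes all three images equal.

By (a), each of the three sandpile groups maps isomorphically onto this common image. The map $\varphi_{U\to U'}$ is the resulting identification followed by negation.
\end{proof}

\section{The Bernardi action is addition on $E$}\label{sec:main}

We now come to the main theorem of \cite{KLT}.

\begin{thm}\label{thm:main}
For every trinity and every base, the Bernardi bijection intertwines the sandpile actions. That is, for all $[x]\in\Pic^0(D_V)$ and $g\in B_E(G_R)$,
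\[
\beta\bigl(\varphi_{V\to E}([x])\oplus g\bigr)=[x]\oplus\beta(g).
\]
\end{thm}

Applying $\beta^{-1}$ gives the canonical description of the action.

\begin{cor}\label{cor:canonical}
We have $[x]\cdot g=\varphi_{V\to E}([x])\oplus g$. Equivalently, $[x]\cdot g$ is the unique $g'\in B_E(G_R)$ with $g'\approx g-x$. In particular, the Bernardi action of a balanced plane digraph is the same for all bases. \hfill\qedsymbol
\end{cor}

Theorems \ref{thm:main} and \ref{thm:bijections} both come from the following identity, whose proof uses only the definitions.

\begin{lemma}\label{lem:identity}
There is a vector $\kappa$, depending only on the trinity, such that
\[
f_V(T)+f_E(T)+r\approx\kappa\qquad\text{for all $r\in R$ and $T\in\J_r$.}
\]
\end{lemma}

\begin{proof}
Let $h$ be the sum of the heads of all arcs of $D_R$. The heads of the arcs of the arborescence $T^*$ add up to $\one_R-r$. Hence
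\[
0\approx\sum_{\eps\in T}w(\eps)=\bigl(f_V(T)+\one_V\bigr)+\bigl(f_E(T)+\one_E\bigr)+\bigl(h-\one_R+r\bigr),
\]
and we can take $\kappa=\one_R-\one_V-\one_E-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:Jaeger} and Lemma \ref{lem:identity}, the image of $\beta(g)+g$ in $\AW$ does not depend on $g$. The hypertree $g'=\varphi_{V\to E}([x])\oplus g$ satisfies $g'\approx g-x$, so $\beta(g')\approx\beta(g)+x$. By Theorem \ref{thm:groups}(a) this is a linear equivalence in $D_V$, which means that $\beta(g')=[x]\oplus\beta(g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bijections}}\label{sec:bijections}

We first show that a hypertree can be realized with any prescribed root face. The proof is an extremal form of K\'alm\'an's exchange argument \cite[Theorem 10.1]{Kalman}.

\begin{lemma}\label{lem:exchange}
For $r\in R$ and $U\in\{V,E\}$, the map $f_U\colon\J_r\to B_U(G_R)$ is surjective.
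\end{lemma}

\begin{proof}
Fix $f\in B_U(G_R)$. For a tree $T$ realizing $f$, let $X\subseteq R$ be the set of nodes reachable from $r$ by directed paths in $T^*$. Choose $T$ so that $X$ is as large as possible and, subject to this, as few arcs of $T^*$ as possible go from $R\setminus X$ to $X$. We must show that $X=R$.

Suppose not. The tree $T^*$ is connected and none of its arcs leaves $X$, so some arc $\eps^*\in T^*$ goes from $R\setminus X$ to $X$. Let $C$ be the cycle in $T+\eps$. The only arc of $T^*$ that crosses $C$ is $\eps^*$, and the directed paths from $r$ do not use it. Hence all of $X$ lies on the side of $C$ into which $\eps^*$ points.

Let $u$ be the end of $\eps$ in $U$, and let $\delta$ be the other edge of $C$ at $u$. A trip around $C$ traverses one of $\eps$ and $\delta$ from $V$ to $E$, and the other from $E$ to $V$. By \eqref{eq:rule}, the arcs $\eps^*$ and $\delta^*$ cross $C$ in opposite directions, so the head of $\delta^*$ is not in $X$.

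The spanning tree $T+\eps-\delta$ also realizes $f$, and its dual is $T^*-\eps^*+\delta^*$. In this dual every node of $X$ is still reachable from $r$, so by maximality the reachable set is again $X$. But one arc fewer goes from $R\setminus X$ to $X$, contrary to the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijections}]
Let $f\in B_V(G_R)$ and $s,t\in R$. By Lemma \ref{lem:exchange}, we can choose $T\in\J_s$ with $f_V(T)=f$, and then $T'\in\J_t$ with $f_E(T')=f_E(T)$. Lemma \ref{lem:identity} gives
\begin{equation}\label{eq:shift}
f_V(T')\approx f+s-t .
\end{equation}

Now let $x\in\Z^V$ have degree $|E|-1$. By Theorem \ref{thm:groups}(b), we have $x-f\approx z$ for some $z\in\Z^R_0$. Write $z$ as a sum of differences $s-t$ and apply \eqref{eq:shift} once for each of them. We arrive at a hypertree $f'\in B_V(G_R)$ with $f'\approx f+z\approx x$, and $f'\sim x$ by Theorem \ref{thm:groups}(a). Together with Lemma \ref{lem:exchange}, this shows that both maps in
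\[
\J_r\longrightarrow B_V(G_R)\longrightarrow\Pic^{|E|-1}(D_V)
\]
are surjective. On the other hand, Fact \ref{fact:mt} and Theorem \ref{thm:groups} give
\[
|\J_r|=|\Pic^0(D_R)|=|\Pic^0(D_V)|=|\Pic^{|E|-1}(D_V)|,
\]
so both maps are bijective. The statements we have used are symmetric in $V$ and $E$, hence the same argument applies to the other two maps.
\end{proof}

This completes the proof of (1)--(3).

\begin{remark}
The proof finds the hypertree equivalent to $x$ in polynomial time, which answers the question in \cite[Remark 5.2]{KLT}. Each exchange in Lemma \ref{lem:exchange} either enlarges $X$, or keeps $X$ and lowers the number of arcs entering it. So one use of \eqref{eq:shift} takes at most $2|R|^2$ exchanges. The proof of Theorem \ref{thm:groups}(b), applied along paths of a spanning tree of $G_R$, computes $z$. To make $z$ small, let $L$ be the matrix whose columns are the firing vectors of $D_R$, solve $Ly=z$ over $\mathbb Q$, and replace $z$ by the equivalent integer vector $z-L\lfloor y\rfloor=L(y-\lfloor y\rfloor)$. If $D_R$ has $m$ arcs, this vector has $\ell^1$-norm at most $2m$, so \eqref{eq:shift} is used at most $m$ times.
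\end{remark}

\section{Planar duality and rotor-routing}\label{sec:further}

An emerald point $e$ has the same degree $d(e)$ in $G_R$ and in $G_V$. For $g\in\Z^E$, put $g^*=d-\one_E-g$. In the case of a plane graph, this operation takes a spanning tree to its dual tree. The general case is a theorem of K\'alm\'an, which we prove for completeness.

\begin{lemma}[{\cite[Theorem 8.3]{Kalman}}]\label{lem:dual}
The map $g\mapsto g^*$ is a bijection between $B_E(G_R)$ and $B_E(G_V)$.
\end{lemma}

\begin{proof}
Let $T$ realize $g\in B_E(G_R)$. Ignore the directions in $T^*$ and root it at any $r_0\in R$. For $r\ne r_0$, the edge from $r$ to its parent crosses an edge of $G_R$, whose emerald end we call $p(r)$. In $G_V$, the point $p(r)$ is adjacent both to $r$ and to the parent of $r$. Each $e\in E$ equals $p(r)$ for exactly $d(e)-d_T(e)=g^*(e)$ nodes $r\ne r_0$.

Let $p(r_0)=e_0$ be any emerald neighbor of $r_0$. For each emerald $e\ne e_0$, let $p(e)$ be a red neighbor of $e$ of least depth in $T^*$. For every red $r$, either $p(r)=e_0$ or $p(p(r))$ has smaller depth than $r$. Thus iterating $p$ always leads to $e_0$, and $p$ is the parent map of a spanning tree of $G_V$. This tree has degree $g^*(e)+1$ at each $e\in E$, so $g^*\in B_E(G_V)$. The same argument with $V$ and $R$ interchanged gives the inverse map.
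\end{proof}

If we interchange violet with red and also reverse the orientation of the sphere, then the white triangles stay white. So $\AW$ and the three digraphs are unchanged. The Bernardi action of this new trinity is an action of $\Pic^0(D_R)$ on $B_E(G_V)$, defined by clockwise tours. This is the usual convention for the dual of a plane graph.

\begin{cor}[{\cite[Corollary 4.5]{KLT}}]
For $[x]\in\Pic^0(D_V)$ and $g\in B_E(G_R)$, we have $([x]\cdot g)^*=\varphi_{V\to R}([x])\cdot g^*$.
\end{cor}

\begin{proof}
Let $[y]=\varphi_{V\to R}([x])$. The vector $([x]\cdot g)^*$ lies in $B_E(G_V)$, and Corollary \ref{cor:canonical} gives $([x]\cdot g)^*\approx g^*+x\approx g^*-y$. By the same corollary for the new trinity, it equals $[y]\cdot g^*$.
\end{proof}

We turn to rotor-routing on $D_V$ with a root $v_0$. A \emph{rotor configuration} $\varrho$ consists of one out-arc at each node $v\ne v_0$. \emph{Routing} at $v$ changes a pair $(x,\varrho)$, where $x\in\Z^V$, as follows. The arc $a\in\varrho$ at $v$ is replaced by the next out-arc $a^+$ counterclockwise, and $\operatorname{head}(a^+)-v$ is added to $x$.

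The \emph{rotor-routing action} is defined by the following result of \cite{Holroyd}. Each class of $\Pic^0(D_V)$ has a representative $x$ that is nonnegative off $v_0$. Start from $(x,A)$, where $A$ is an in-arborescence rooted at $v_0$, and route at nodes $v\neq v_0$ with positive coefficient for as long as possible. The process ends at a pair $(0,A')$, where $A'$ is an in-arborescence that depends only on $[x]$ and $A$. The action of $[x]$ sends $A$ to $A'$.

For an arc $a$ of $D_V$, let $e(a)$ be the emerald end of the edge of $G_V$ that $a$ crosses. For a set $A$ of arcs, put $e(A)=\sum_{a\in A}e(a)$. If $A$ is an in-arborescence with dual tree $T\subseteq G_V$, then $e(A)=f_E(T)^*$. Reversing the orientation of the sphere reverses all arcs. So Theorem \ref{thm:bijections}, applied to the mirror image with the colors cyclically permuted, and Lemma \ref{lem:dual} show that $A\mapsto e(A)$ is a bijection from the in-arborescences rooted at $v_0$ to $B_E(G_R)$. This is the identification used in \cite{KLT}. For a plane graph it simply forgets the directions.

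\begin{thm}[{\cite[Theorem 6.2]{KLT}}]
If the rotor-routing action of $[x]$ sends $A$ to $A'$, then $e(A')=[-x]\cdot e(A)$. In particular, the induced action on $B_E(G_R)$ does not depend on the root.
\end{thm}

\begin{proof}
Consider a routing at $v$ that replaces $a$ by $a^+$. The white triangle at $v$ between these two arcs is $v+e(a)+r$ for some $r\in R$. The arc $a^+$ crosses an edge joining $r$ to $e(a^+)$, and enters the white triangle $\operatorname{head}(a^+)+e(a^+)+r$. Hence
\[
v+e(a)\approx\operatorname{head}(a^+)+e(a^+),
\]
so routing preserves the image of $x+e(\varrho)$ in $\AW$. It follows that $e(A')\approx e(A)+x$, and Corollary \ref{cor:canonical} gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHN} R. Bacher, P. de la Harpe and T. Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France \textbf{125} (1997), 167--198.

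\bibitem{BDK} M. Baker, C. Ding and D. Kim, \emph{The Jacobian of a regular orthogonal matroid and torsor structures on spanning quasi-trees of ribbon graphs}, arXiv:2501.08796.

\bibitem{BW} M. Baker and Y. Wang, \emph{The Bernardi process and torsor structures on spanning trees}, Int. Math. Res. Not. (2018), 5120--5147.

\bibitem{Bernardi} O. Bernardi, \emph{Tutte polynomial, subgraphs, orientations and sandpile model: new connections via embeddings}, Electron. J. Combin. \textbf{15} (2008), R109.

\bibitem{BM} S. R. Blackburn and T. A. McCourt, \emph{Triangulations of the sphere, bitrades and abelian groups}, Combinatorica \textbf{34} (2014), 527--546.

\bibitem{CW} N. J. Cavenagh and I. M. Wanless, \emph{Latin trades in groups defined on planar triangulations}, J. Algebraic Combin. \textbf{30} (2009), 323--347.

\bibitem{CCG} M. Chan, T. Church and J. A. Grochow, \emph{Rotor-routing and spanning trees on planar graphs}, Int. Math. Res. Not. (2015), 3225--3244.

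\bibitem{CGM} M. Chan, D. Glass, M. Macauley, D. Perkinson, C. Werner and Q. Yang, \emph{Sandpiles, spanning trees, and plane duality}, SIAM J. Discrete Math. \textbf{29} (2015), 461--471.

\bibitem{GM} A. Ganguly and A. McDonough, \emph{Rotor-routing induces the only consistent sandpile torsor structure on plane graphs}, arXiv:2203.15079.

\bibitem{Holroyd} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. B. Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, in: In and Out of Equilibrium 2, Progr. Probab. \textbf{60}, Birkh\"auser, 2008, 331--364.

\bibitem{Kalman} T. K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. \textbf{244} (2013), 823--873.

\bibitem{KLT} T. K\'alm\'an, S. Lee and L. T\'othm\'er\'esz, \emph{The sandpile group of a trinity and a canonical definition for the planar Bernardi action}, arXiv:1905.01689.

\bibitem{KT} T. K\'alm\'an and L. T\'othm\'er\'esz, \emph{Hypergraph polynomials and the Bernardi process}, Algebr. Comb. \textbf{3} (2020), 1099--1139.

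\bibitem{Postnikov} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{Toth} L. T\'othm\'er\'esz, \emph{On canonical sandpile actions of embedded graphs}, Advances in Combinatorics (2026), Paper No. 6; arXiv:2504.05275.

\bibitem{Tutte} W. T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\bibitem{Yuen} C. H. Yuen, \emph{Geometric bijections between spanning trees and break divisors}, J. Combin. Theory Ser. A \textbf{152} (2017), 159--189.

\end{thebibliography}

\end{document}
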